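\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{Def}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\def\cL{\mathcal{L}}
\def\Lp{\mathcal{L}^{|}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}
\def\fs{\mathfrak{s}}
\def\sP{{\sf P}}
\def\sE{{\sf E}}
\def\one{{\bf 1}}
\def\hgt{\textsc{height}}
\def\IGW{{\sf IGW}}
\def\GW{{\sf GW}}
\def\SN{{\sf SN}}
\def\Bin{{\sf Bin}}
\def\eps{\varepsilon}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title[Trees invariant under every dynamical pruning]{Classification of random trees invariant under every generalized dynamical pruning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all probability measures on finite planted trees with edge lengths that are invariant, up to scale, under every generalized dynamical pruning. No branching property, independence or regularity is assumed. There are three families: single edges of generalized Pareto length; critical Galton-Watson trees with stable offspring distribution and exponential edge lengths; and a new, infinite-dimensional family of self-nested trees, which grow by attaching copies of their own subtrees. The second part of the paper treats binary trees with planar embedding. There the exponential critical binary Galton-Watson tree is not the only invariant tree, but it is the only one, apart from single edges, whose leaf edges have distinct lengths. This answers a question of Kovchegov and Zaliapin for the class of all prunings.
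\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A pruning reduces a rooted tree from the leaves toward the root, and a random tree whose law is reproduced by pruning is self-similar in a natural sense. The classical example is the critical binary Galton-Watson tree $\GW(\lambda)$ with i.i.d.\ exponential edge lengths. It is invariant, up to scale, under erasure from the leaves at unit speed \cite{Neveu86}, and its shape is invariant under Horton pruning \cite{BWW00}. Kovchegov and Zaliapin \cite{KZ20} unified these operations in the {\it generalized dynamical pruning}, which removes every descendant subtree on which a monotone function $\varphi$ is below a threshold. Their main theorem states that $\GW(\lambda)$ is invariant for every $\varphi$. They posed the problem of finding further measures invariant under many prunings, noted that $\GW(\lambda)$ was the only known solution, and suggested the critical Tokunaga trees of \cite{KZ19} as candidates.

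Among Galton-Watson trees the answer is known. Duquesne and Winkel \cite{DW19} showed that this class is closed under the more general hereditary reductions, and singled out the stable offspring distributions as the fixed ones. The corresponding trees are called {\it invariant Galton-Watson} (IGW) trees in \cite{KZ21,KXZ23}. Kovchegov, Xu and Zaliapin \cite[Sect.~3.2]{KXZ23} proved directly that IGW trees are invariant under every generalized dynamical pruning, and that no other critical Galton-Watson tree with exponential edges is. See \cite{KZsurvey} for a survey, and \cite{DW26} for recent work on erasure of Galton-Watson forests by mass. All these uniqueness results assume from the outset that the tree is a Galton-Watson tree. We remove this assumption and put no other in its place.

\subsection{The classification}
Our main result (Section~\ref{sec:main}, Theorem~\ref{thm:main}) lists all random finite planted trees that are invariant under every pruning. Besides single edges and IGW trees there is exactly one more family. Its members are {\it self-nested}: within one realization, two planted descendant subtrees of the same height are identical. The simplest example is a perfect binary tree with a geometric number of generations, in which all edges of a generation share one exponential length. Self-nested invariant trees are reproduced without any change of scale. Hence, as soon as one pruning changes the scale of an invariant tree that can branch, the tree must be an IGW tree (Corollary~\ref{cor:IGW}). In that case the branching property and the exponential edge lengths are consequences of invariance.

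\subsection{Planar embedding}
The trees of \cite{KZ20} are binary and embedded in the plane, while the pruning does not see the embedding. It is therefore conceivable that a biased rule for ordering siblings in a Galton-Watson tree is invariant as well. We show that this does not happen, and obtain the classification in the planar binary setting (Section~\ref{sec:plane}, Theorem~\ref{thm:plane}). In particular, no critical Tokunaga tree other than $\GW(\lambda)$ is invariant under all prunings (Corollary~\ref{cor:plane}).

\subsection{Method}
A pruning is described by an increasing set $A$ of trees. Its survival probability is the measure of $A$, which is additive in $A$. So is the number of subtrees above a given level that belong to $A$. Invariance ties these two additive quantities together, and finite differences in $A$ then reveal the joint law of the subtrees above that level. This step adapts to a partially ordered space Kallenberg's characterization of mixed binomial point processes by their avoidance probabilities \cite{Kal17}. The passage from levels to the whole tree uses discrete skeletons, as in Weill \cite{Weill07}. Combinatorial self-nested trees were studied for the purpose of tree compression \cite{GF10,ADG18}, and we borrow the name from there.

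\medskip
Section~\ref{sec:pruning} sets up the pruning and the order on trees. Section~\ref{sec:families} describes the invariant families and states the classification, whose proof is completed in Section~\ref{sec:proof}. Section~\ref{sec:plane} deals with planar trees, and Section~\ref{sec:discussion} lists what remains open.

\section{Generalized dynamical pruning}\label{sec:pruning}

\subsection{Trees}
Let $\cL$ be the set of finite rooted trees with positive edge lengths and without non-root vertices of degree two. Degrees are otherwise arbitrary. A tree is regarded as a metric space with root $\rho$, up to root-preserving isometry, so there is no planar embedding until Section~\ref{sec:plane}. The empty tree $\{\rho\}$ is denoted by $\phi$. A tree is {\it planted} if its root has exactly one edge, the {\it stem}. The space $\Lp$ of planted trees carries the topology in which $\tau_n\to\tau$ means that the shapes eventually agree and the edge lengths converge. It is a $\sigma$-compact Polish space. We write $\zeta T$ for $T$ with all lengths multiplied by $\zeta$.

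For $x\in T$, let $\Delta_{x,T}$ be the tree formed by $x$ and its descendants. A {\it limb} of $T$ at $x$ is the closure of a connected component of $\Delta_{x,T}\setminus\{x\}$; it is a planted tree with root $x$. For $r\ge0$, let $M_r=M_r(T)$ be the counting measure on $\Lp$ whose atoms are the limbs at the points at distance $r$ from the root, and let $Z_r$ be its total mass. Thus $Z_r\ge1$ if and only if $\hgt(T)>r$.

Following \cite{KZ20}, we write $T_1\preceq T_2$ if there is a distance-preserving map $f:T_1\to T_2$ whose image lies in $\Delta_{f(\rho),T_2}$. This is a partial order on $\cL$.

\subsection{Pruning and invariance}
A Borel function $\varphi:\cL\to\mathbb{R}_+$ is {\it admissible} if it is non-decreasing for $\preceq$. For $t\ge 0$, the generalized dynamical pruning $\cS_t(\varphi,T)$ is the closure of
\[\{\rho\}\cup\{x\in T\setminus\{\rho\}:\ \varphi(\Delta_{x,T})\ge t\},\]
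regarded as an element of $\cL$. For $\varphi=\hgt$ this is the erasure from the leaves, which we denote by $R_tT$. Since the fate of a point depends only on its descendants,
\be\label{eq:limbs}
M_r(\cS_t(\varphi,T))\text{ consists of the non-empty trees }\cS_t(\varphi,\tau),\ \tau\text{ an atom of }M_r(T).
\ee

\begin{Def}[{\bf Universal prune invariance}]\label{def:upi}
A random tree $T\in\Lp$ is {\it universally prune invariant} if for every admissible $\varphi$ and every $t\ge0$ with $p=\sP(\cS_t(\varphi,T)\ne\phi)>0$ there is a constant $\zeta=\zeta(\varphi,t)>0$ such that, conditioned on being non-empty, $\cS_t(\varphi,T)$ has the law of $\zeta T$.
\end{Def}

This is the invariance of \cite[Definition~1]{KZ20}, required for all $\varphi$ and $t$.

\subsection{Increasing sets of trees}
Let $\cU$ be the class of Borel sets $A\subseteq\Lp$ with two properties. First, $\tau\in A$ and $\tau\preceq\tau'\in\Lp$ imply $\tau'\in A$. Second, every $\tau\in A$ stays in $A$ when its stem is shortened by a small enough amount. This class is closed under finite unions and intersections.

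For $A\in\cU$, let $\varphi_A(T)=1$ if some limb at the root of $T$ belongs to $A$, and $\varphi_A(T)=0$ otherwise. This function is admissible. We write $\cS_AT=\cS_1(\varphi_A,T)$. For planted $T$,
\be\label{eq:SA}
\cS_AT\ne\phi\iff T\in A,\qquad Z_r(\cS_AT)=M_r(A),\qquad \cS_{A\cup B}T=\cS_AT\cup\cS_BT.
\ee
For example, $H_t=\{\tau:\hgt(\tau)>t\}$ belongs to $\cU$, and $\cS_{H_t}=R_t$.

\begin{lem}[{\bf Separation}]\label{lem:sep}
The relation $\preceq$ is closed in $\Lp\times\Lp$. There is a countable family $\cU_0\subset\cU$, containing $\emptyset$ and $\Lp$ and closed under finite unions and intersections, such that:
\begin{itemize}
\item[(a)] if $\tau\not\preceq\tau'$, then some $A\in\cU_0$ contains $\tau$ but not $\tau'$;
\item[(b)] if $\tau\in A\in\cU_0$, then $R_\eps\tau\in A$ for all small $\eps>0$;
\item[(c)] a finite measure on $\Lp$ is determined by its values on $\cU_0$.
\end{itemize}
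\end{lem}
\begin{proof}
Suppose $\tau_n\to\tau$, $\tau_n'\to\tau'$ and $\tau_n\preceq\tau_n'$. Identify $\tau_n$ with $\tau$, and $\tau'_n$ with $\tau'$, by maps that are affine on the edges. By the Arzel\`a--Ascoli theorem the embeddings converge along a subsequence, and the limit shows that $\tau\preceq\tau'$.

For $K$ in a countable base of open sets of $\Lp$, let $K^\uparrow$ be the set of planted trees that dominate some element of $K$. It is $\sigma$-compact, being a projection of a closed subset of $K\times\Lp$. A small erasure, or a small shortening of the stem, keeps a tree of $K$ inside $K$. Hence $K^\uparrow$ belongs to $\cU$ and satisfies (b). Let $\cU_0$ be generated by these sets, $\emptyset$ and $\Lp$. If $\tau\not\preceq\tau'$, some $K\ni\tau$ misses the closed set $\{\sigma:\sigma\preceq\tau'\}$, which gives (a). A countable family of Borel sets that separates the points of a standard Borel space generates its $\sigma$-field \cite[Sect.~14]{Kechris}. Since $\cU_0$ is also a $\pi$-system, (c) follows.
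\end{proof}

An {\it antichain} is a set of pairwise incomparable trees. The finite antichains of $\Lp$ form a standard Borel space.

\begin{lem}[{\bf Antichains}]\label{lem:anti}
A finite signed measure on the space of finite antichains $\xi$ is zero if it vanishes on all sets $\{\xi\cap A=\emptyset\}$, $A\in\cU_0$. The same holds for the sets $\{\xi\subseteq A\}$, $A\in\cU_0$.
\end{lem}
\begin{proof}
Each family is a countable $\pi$-system containing the whole space, so it is enough to check that it separates points. Let $\xi\ne\xi'$ be antichains. After exchanging them if necessary, some $\tau\in\xi$ is dominated by no element of $\xi'$. An intersection of sets from Lemma~\ref{lem:sep}(a) then contains $\tau$ and misses $\xi'$. Similarly, after a possible exchange, some $\tau\in\xi$ dominates no element of $\xi'$. A union of sets from Lemma~\ref{lem:sep}(a) then contains $\xi'$ but not $\tau$.
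\end{proof}

\section{Prune-invariant trees}\label{sec:families}

\subsection{Invariant Galton-Watson trees}
Let $q\in[1/2,1)$ and $\lambda>0$. The tree $\IGW(q,\lambda)$ is the planted Galton-Watson tree with offspring generating function $z+q(1-z)^{1/q}$ and i.i.d.\ exponential edge lengths of rate $\lambda$. It is binary exactly when $q=1/2$. Put
\be\label{eq:G}
\gamma=\frac{1-q}{q},\qquad k=\lambda(1-q),\qquad G_r(z)=1-\big((1-z)^{-\gamma}+kr\big)^{-1/\gamma}.
\ee
The function $G_r$ solves the backward equation $\partial_rG=\lambda q(1-G)^{1/q}$ with $G_0(z)=z$, so it is the generating function of $Z_r$. It has mean one, and for $p\in(0,1]$,
\be\label{eq:thin}
G_r(1-p+pz)=1-p+p\,G_{rp^\gamma}(z).
\ee
We write $\Bin(G,\mu)$ for the law of $\sum_{i=1}^Z\delta_{\tau_i}$, where $Z$ has generating function $G$ and the $\tau_i$ are i.i.d.\ with law $\mu$, independent of $Z$. The next lemma is a special case of the characterization of regenerative trees in \cite{Weill07}; we include the short proof.

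\begin{lem}[{\bf Levels determine the tree}]\label{lem:levels}
A random tree $T\in\Lp$ with law $\mu$ is $\IGW(q,\lambda)$ if and only if $M_r(T)$ has law $\Bin(G_r,\mu)$ for every $r>0$.
\end{lem}
\begin{proof}
Necessity is the branching property. For sufficiency, let the $r$-skeleton of $T$ be the discrete tree whose $n$-th generation consists of the atoms of $M_{nr}(T)$, with ancestry given by inclusion. The subtrees above its root are the $r$-skeletons of the atoms of $M_r(T)$. By induction on the number of generations, the skeleton is therefore a Galton-Watson tree with generating function $G_r$. Give each of its nodes a parental edge of length $r$ and merge the edges that meet at vertices of degree two. Once $r$ is smaller than every edge of $T$, the resulting tree has the shape of $T$, and its edge lengths are within $r$ of those of $T$. Letting $r\to0$, we see that the functions $G_r$ determine the law of $T$.
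\end{proof}

This gives a quick proof of the known invariance.

\begin{prop}[{\bf Invariance of IGW trees} \cite{DW19,KZ20,KXZ23}]\label{prop:IGW}
The tree $\IGW(q,\lambda)$ is universally prune invariant, with $\zeta=p^{-\gamma}$.
\end{prop}
\begin{proof}
Let $\nu$ be the law of the pruned tree given survival. By \eqref{eq:limbs}, the measure $M_r$ of the pruned tree has law $\Bin(G_r(1-p+p\,\cdot),\nu)$. By \eqref{eq:thin}, its law given survival is $\Bin(G_{rp^\gamma},\nu)$. By Lemma~\ref{lem:levels}, $\nu$ is the law of $\IGW(q,\lambda p^\gamma)$.
\end{proof}

\subsection{Self-nested trees}
Call $T\in\Lp$ {\it self-nested} if any two of its limbs of equal height are isometric. Such a tree, of height $X$, has for each $s\in(0,X]$ a unique limb $T_s$ of height $s$, up to isometry. These limbs increase with $s$, and $T_X=T$.

A self-nested tree can be encoded by intervals. Follow a path from the root to a farthest leaf. For each limb that branches off this path at distance $v$ from the leaf and has height $u$, record the interval $[u,v]$. This yields a finite multiset $\Pi$ of intervals with $0<u\le v<X$. Conversely, every such pair $(X,\Pi)$ is the {\it code} of a unique self-nested tree, built recursively as follows. The tree $T_s$ is a segment of length $s$, with a copy of $T_u$ attached at distance $v$ from its leaf for each $[u,v]\in\Pi$ with $v<s$. Write $\Pi|_I$ for the intervals contained in $I$. Then $T_t$ has code $(t,\Pi|_{(0,t)})$, and $R_tT$ has code $(X-t,\Pi|_{(t,X)}-t)$.

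\begin{Def}[{\bf Regenerative self-nested tree}]\label{def:SN}
A {\it regenerative interval process} is a random multiset $\Pi$ of intervals $[u,v]$, $0<u\le v<\infty$, such that for every $t>0$ the multiset $\Pi|_{(0,t)}$ is finite, and $\Pi|_{(t,\infty)}-t$ is independent of it and has the law of $\Pi$. For $\theta>0$, let $\SN(\theta,\Pi)$ be the tree with code $(X,\Pi|_{(0,X)})$, where $X$ is exponential with rate $\theta$ and independent of $\Pi$.
\end{Def}

\begin{ex}[{\bf Perfect binary trees}]\label{ex:perfect}
Let $\Pi$ consist of the degenerate intervals $[v,v]$ at the points of a homogeneous Poisson process. Then $\SN(\theta,\Pi)$ is a perfect binary tree with a geometric number of generations. All edges of a generation have the same length, and these lengths are i.i.d.\ exponential.
\end{ex}

\begin{ex}[{\bf Poisson lags}]\label{ex:lags}
Let $\Lambda$ be any locally finite measure on $[0,\infty)$. Let $\Pi$ consist of the intervals $[v-w,v]$, where $(v,w)$ runs over a Poisson process of intensity $dv\,\Lambda(dw)$ on $\{0\le w<v\}$. The resulting trees are binary, and different $\Lambda$ give different laws.
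\end{ex}

\begin{ex}[{\bf Fibonacci trees}]
Let $\Pi$ consist of the intervals between consecutive points of a homogeneous Poisson process. This $\Pi$ is regenerative but not Poisson. The number of leaves of $\SN(\theta,\Pi)$ is always a Fibonacci number.
\end{ex}

\begin{prop}[{\bf Invariance of self-nested trees}]\label{prop:SN}
For an a.s.\ self-nested random tree $T$ with height $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $T$ is universally prune invariant, with $\zeta=1$ for all prunings.
\item[(ii)] For every $t>0$ we have $\sP(X>t)>0$ and, given $X>t$, the tree $R_tT$ has the law of $T$ and is independent of $T_t$.
\item[(iii)] $T$ has the law of $\SN(\theta,\Pi)$ for some $\theta>0$ and some regenerative $\Pi$.
\end{itemize}
\end{prop}
\begin{proof}
Under each of the three conditions $X$ is memoryless, hence exponential. If $x$ is interior to an edge, then $\Delta_{x,T}=T_s$ with $s=\hgt(\Delta_{x,T})$. So every pruning of $T$ is an erasure by a tree-dependent amount:
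\be\label{eq:eta}
\cS_t(\varphi,T)=R_\eta T,\qquad \eta=\inf\{s\in(0,X]:\varphi(T_s)\ge t\}\wedge X.
\ee

{\bf (ii)$\Rightarrow$(i).} Put $\eta_n=2^{-n}(\lfloor2^n\eta\rfloor+1)$. On $\{X>s\}$ the event $\{\eta_n=s\}$ is determined by $T_s$. Summing over the values of $\eta_n$, we get for bounded continuous $h$
\[\sE[h(R_{\eta_n}T);\ \eta_n<X]=\sP(\eta_n<X)\,\sE h(T).\]
As $n\to\infty$ we have $\eta_n\downarrow\eta$, and $R_{\eta_n}T\to R_\eta T$ on $\{\eta<X\}$. This gives (i).

{\bf (i)$\Rightarrow$(ii).} Let $\mu$ be the law of $T$ and fix $B\in\cU_0$. By Lemma~\ref{lem:sep}(b), $\{s\ge0:R_sT\in B\}=[0,\sigma)$ for a random $\sigma\in[0,X]$. For $A\in\cU$ we have $\{s:T_s\in A\}=(\eta,X]$, with $\eta$ as in \eqref{eq:eta} for the pruning $\cS_A$. Therefore
\[\sP(\sigma>0,\ T_\sigma\in A)=\sP(\eta<\sigma)=\sP(\cS_AT\in B)=\mu(A)\,\sP(T\in B).\]
By Lemma~\ref{lem:sep}(c), the first and last expressions agree for every Borel set $A$. Take for $A$ the set of self-nested trees $\tau$ of height greater than $t$ with $\tau_t\in C$, where $C$ is Borel. We obtain
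\[\sP(R_tT\in B,\ T_t\in C)=\sP(X>t,\ T_t\in C)\,\sP(T\in B).\]
By Lemma~\ref{lem:sep}(c) again, this holds for all Borel $B$, which is (ii).

{\bf (iii)$\Rightarrow$(ii)} is immediate from the codes of $T_t$ and $R_tT$.

{\bf (ii)$\Rightarrow$(iii).} Let $\pi_t$ be the law of the intervals of $T_t$ given $X>t$. Since $X-t$ is the height of $R_tT$, further conditioning on the value of $X$ does not change this law. Thus the $\pi_t$ are consistent, and they are the laws of the restrictions $\Pi|_{(0,t)}$ of a single process $\Pi$. Letting $t\uparrow x$ through rationals, we find that for a.e.\ $x$ the intervals of $T$ given $X=x$ have the law of $\Pi|_{(0,x)}$. Now condition (ii) on $X=x>t$. For a.e.\ $x$ it says that $\Pi|_{(t,x)}-t$ is independent of $\Pi|_{(0,t)}$ and has the law of $\Pi|_{(0,x-t)}$. Letting $x\to\infty$ shows that $\Pi$ is regenerative.
\end{proof}

\subsection{The classification}\label{sec:main}
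A positive random variable is called {\it generalized Pareto} if its tail $F(x)$, $x\ge0$, is one of
\be\label{eq:GP}
(1+kx)^{-\beta}\ \ (k,\beta>0),\qquad e^{-\theta x}\ \ (\theta>0),\qquad (1-x/\omega)^\beta\,\one_{\{x<\omega\}}\ \ (\omega>0,\ \beta\ge0).
\ee
The last family includes the constants, for $\beta=0$.

\begin{thm}[{\bf Classification}]\label{thm:main}
A random tree $T\in\Lp$ is universally prune invariant if and only if it is of one of the following mutually exclusive types.
\begin{itemize}
\item[(I)] $T$ is a single edge of generalized Pareto length.
\item[(II)] $T$ is $\IGW(q,\lambda)$ for some $q\in[1/2,1)$ and $\lambda>0$. Here $\zeta=p^{-(1-q)/q}$.
\item[(III)] $T$ is $\SN(\theta,\Pi)$ for some $\theta>0$ and some regenerative interval process $\Pi$ that is not a.s.\ empty. Here $\zeta=1$.
\end{itemize}
\end{thm}

Types (II) and (III) are invariant by Propositions~\ref{prop:IGW} and~\ref{prop:SN}, and the values of $\zeta$ distinguish them. On single edges every pruning subtracts a constant from the length, and each law in \eqref{eq:GP} is reproduced up to scale by this operation. That no other tree is invariant is proved in Section~\ref{sec:proof}.

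\begin{cor}[{\bf Characterization of IGW trees}]\label{cor:IGW}
Let $T$ be universally prune invariant and not a.s.\ a single edge. Then $T$ is an IGW tree as soon as one of the following holds:
\begin{itemize}
\item[(a)] $\zeta\ne1$ for at least one pruning;
\item[(b)] a.s.\ no two leaf edges of $T$ have the same length.
\end{itemize}
Condition (b) holds whenever the edge lengths have a joint density given the shape.
\end{cor}
\begin{proof}
We must exclude type (III), and (a) does so directly. For a tree of type (III), choose $t$ such that $\Pi|_{(0,t)}\ne\emptyset$ with positive probability. With positive probability we then have $X>2t$, $\Pi|_{(0,t)}\ne\emptyset$, and some $[u,v]\in\Pi|_{(t,2t)}$. On this event $T_u$ has a branch point and occurs twice in $T$, on disjoint sets of edges. So (b) fails.
\end{proof}

\section{Proof of the classification}\label{sec:proof}
In this section $T$ is universally prune invariant, with law $\mu$ and height $X$, and $F(x)=\sP(X>x)$. For $A\in\cU$ with $\mu(A)>0$, let $\zeta_A$ be the scaling constant of $\cS_A$. By \eqref{eq:SA}, the survival probability is $\mu(A)$. Hence, for every $g\ge0$ with $g(0)=0$,
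\be\label{eq:key}
\sE g(M_r(A))=\mu(A)\,\sE g(Z_{r/\zeta_A}),\qquad \sP(\hgt(\cS_AT)>r)=\mu(A)F(r/\zeta_A).
\ee

\subsection{Height and scaling constants}
The first lemma is the classical description of laws with stable residual life; see \cite{BdH74}.

\begin{lem}[{\bf Law of the height}]\label{lem:height}
There is $k\in\mathbb{R}$ such that $\zeta_{H_t}=1+kt$ whenever $F(t)>0$. The tail $F$ is of the first, second or third form in \eqref{eq:GP} according as $k>0$, $k=0$ or $k<0$. In the last case $\omega=-1/k$.
\end{lem}
\begin{proof}
Write $\zeta_t=\zeta_{H_t}$. Invariance under $R_t$ gives $F(t+\zeta_tx)=F(t)F(x)$ for $x\ge0$. If $F(s),F(t)>0$, we can apply this twice, in either order:
\[F(t+\zeta_ts+\zeta_t\zeta_sx)=F(t)F(s)F(x)=F(s+\zeta_st+\zeta_t\zeta_sx),\qquad x\ge0.\]
A tail cannot be periodic on a half-line that starts at a point where it is positive. Hence $t+\zeta_ts=s+\zeta_st$, so $k=(\zeta_t-1)/t$ does not depend on $t$. If the right endpoint $\omega$ of the law of $X$ is finite, then $\omega=t+\zeta_t\omega$, so $k=-1/\omega$. If it is infinite, then $k\ge0$ because $\zeta_t>0$. Finally, $F(t+(1+kt)x)=F(t)F(x)$ is Cauchy's equation for the monotone function $\log F$, in the variable $x$ if $k=0$ and in the variable $\log(1+kx)$ otherwise.
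\end{proof}

\begin{lem}[{\bf Scaling constants}]\label{lem:zeta}
Suppose $k\ge0$. Put $\gamma=1/\beta$ if $k>0$, and $\gamma=0$ if $k=0$. Then $\zeta_A=\mu(A)^{-\gamma}$ for every $A\in\cU$ with $\mu(A)>0$.
\end{lem}
\begin{proof}
Let $A^t=A\cup H_t$. Since $R_tT\subseteq\cS_{A^t}T\subseteq T$, formula \eqref{eq:key} gives
\[F(r+t)\le\mu(A^t)F(r/\zeta_{A^t})\le F(r).\]
Letting $r\to\infty$, we get $\zeta_{A^t}=\mu(A^t)^{-\gamma}$ in both cases. Now let $t\to\infty$. Then $\mu(A^t)\to\mu(A)$, and $\cS_{A^t}T=\cS_AT$ as soon as $t\ge X$. By \eqref{eq:key}, $F(r/\zeta_A)=F(r\mu(A)^\gamma)$, and $F$ is strictly decreasing.
\end{proof}

\subsection{Exponential height}
\begin{prop}\label{prop:k0}
If $k=0$, then $T$ is $\SN(\theta,\Pi)$ for some regenerative $\Pi$.
\end{prop}
\begin{proof}
Fix rational $r,r'\ge0$ and put $M=M_r+M_{r'}$. By Lemma~\ref{lem:zeta} all $\zeta_A$ equal one, so
\[\sE[M(A)\wedge n]=\mu(A)\,\sE[(Z_r+Z_{r'})\wedge n],\qquad A\in\cU,\ n\ge1.\]
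Since $\mu$ is additive, for $A,B\in\cU_0$ the variable
\[(M(A)\wedge n)+(M(B)\wedge n)-(M(A\cup B)\wedge n)-(M(A\cap B)\wedge n)\]
has mean zero. It is non-negative by concavity, so it vanishes a.s. If $M$ charged both $A\setminus B$ and $B\setminus A$, this variable would equal $1$ for $n=M(A\cap B)+1$. By Lemma~\ref{lem:sep}(a), any two atoms of $M$ are therefore a.s.\ comparable. Every limb is a limit of limbs at rational levels, and $\preceq$ is closed. So a.s.\ all limbs of $T$ are pairwise comparable.

Let $\tau,\tau'$ be limbs of equal height. Shortening the stem of $\tau'$ by a small $\eps$ gives a limb that is lower than $\tau$, hence dominated by $\tau$. Letting $\eps\to0$ gives $\tau'\preceq\tau$, and by symmetry $\tau=\tau'$. Thus $T$ is self-nested. The proof of (i)$\Rightarrow$(ii) in Proposition~\ref{prop:SN} uses only the prunings $\cS_A$, so it applies here, and (iii) follows.
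\end{proof}

If $\Pi$ is a.s.\ empty, this tree is of type (I); otherwise it is of type (III).

\subsection{Incomparable trees}
If $T$ is a.s.\ a single edge, it is of type (I) by Lemma~\ref{lem:height}. {\it For the rest of this section we assume that $k\ne0$ and that $T$ is not a.s.\ a single edge.} Let $A_*\in\cU$ be the set of trees with at least two branch points.

\begin{lem}[{\bf Incomparability}]\label{lem:incomp}
We have $\mu(A_*)>0$, and two independent samples from $\mu(\,\cdot\,|A_*)$ are a.s.\ incomparable. For every $n$ there are $D_1,\dots,D_n\in\cU$ such that $\mu(D_i\setminus\bigcup_{j\ne i}D_j)>0$ for all $i$.
\end{lem}
\begin{proof}
Let $A\in\cU$ be the set of trees with at least one branch point, so that $\mu(A)>0$. If $\mu(A_*)=0$, then $\cS_AT$ is a single edge whenever it is non-empty. This contradicts invariance.

Let $\mathcal{D}$ be the set of $d>0$ such that, with positive probability, $T$ has two branch points at distance $d$. This set is countable, because a tree has finitely many branch points. Suppose $d\in\mathcal{D}$. A small erasure preserves all branch points, so for all small $t$ the tree $R_tT$ has two branch points at distance $d$ with positive probability. By invariance, $d/(1+kt)\in\mathcal{D}$ for all small $t$. As $k\ne0$, this contradicts countability. Thus $\mathcal{D}$ is empty. An embedding sends branch points to branch points, so a fixed $\tau\in A_*$ satisfies $\sP(\tau\preceq T)=0$. This gives the incomparability.

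Let $\tau_1,\dots,\tau_n$ be independent samples from $\mu(\,\cdot\,|A_*)$. By Lemma~\ref{lem:sep}(a), there are a.s.\ sets $D_i\in\cU_0$ with $\tau_i\in D_i$ and $\tau_j\notin D_i$ for $j\ne i$. Since $\cU_0$ is countable, one fixed choice of the $D_i$ works with positive probability.
\end{proof}

\subsection{Bounded height}
\begin{prop}\label{prop:kneg}
Under the standing assumption, $k<0$ is impossible.
\end{prop}
\begin{proof}
Suppose $k<0$. By Lemma~\ref{lem:incomp} there are $A,B\in\cU$ with $\mu(A\setminus B)>0$ and $\mu(B\setminus A)>0$. We may assume $\zeta_B\le\zeta_A$. By \eqref{eq:key}, the essential supremum of $\hgt(\cS_BT)$ is $\zeta_B\omega$. The sets $B_\eps=\{\tau:\hgt(\cS_B\tau)>\eps\}$ belong to $\cU$, increase to $B$ as $\eps\downarrow0$, and satisfy $\cS_{B_\eps}=R_\eps\cS_B$. Hence $\zeta_{B_\eps}=\zeta_B-\eps/\omega$ for small $\eps$. Replacing $B$ by such a $B_\eps$, we may assume $\zeta_B<\zeta_A$ while keeping $\mu(B\setminus A)>0$.

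The height of $\cS_{A\cup B}T$ is the larger of the heights of $\cS_AT$ and $\cS_BT$. Therefore $\zeta_{A\cup B}=\zeta_A$, and for $\zeta_B\omega<r<\zeta_A\omega$ formula \eqref{eq:key} gives
\[\mu(A\cup B)F(r/\zeta_A)=\mu(A)F(r/\zeta_A)>0.\]
Thus $\mu(B\setminus A)=0$, a contradiction.
\end{proof}

\subsection{Height with a power tail}
It remains to treat $k>0$. The next lemma lets us take finite differences in $A$.

\begin{lem}[{\bf Layers}]\label{lem:layers}
Let $k>0$ and $n\ge1$. There are $C\in\cU$ with $p_0=\mu(C)>0$, and $\delta>0$, with the following property. For every $\eps\in(0,\delta]$ there are disjoint Borel sets $U_1,\dots,U_n\subseteq\Lp\setminus C$ such that $\mu(U_i)=\eps$ and $C\cup U_i\in\cU$ for all $i$.
\end{lem}
\begin{proof}
Take the sets $D_i$ of Lemma~\ref{lem:incomp}, and put $C=H_s\cup\bigcup_{i\ne j}(D_i\cap D_j)$. For large $s$ the disjoint sets $D_i\setminus C$ all have positive measure; let $\delta$ be the least of these measures. As the height has no atoms, we can choose $s_i$ so that $U_i=(D_i\cap H_{s_i})\setminus C$ has measure $\eps$.
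\end{proof}

For a function $\Psi$ on $\cU$, its {\it $n$-th mixed difference} is
\[\sum_{I\subseteq\{1,\dots,n\}}(-1)^{n-|I|}\,\Psi\Big(C\cup\bigcup_{i\in I}U_i\Big).\]
If $\Psi(A)=\Phi(y\mu(A))$, this is the ordinary $n$-th forward difference of $\Phi$ at $yp_0$ with step $y\eps$.

\begin{lem}[{\bf Criticality}]\label{lem:crit}
If $k>0$, then $\sE M_r(A)=\mu(A)$ for all $r>0$ and $A\in\cU$, and $\gamma\le1$.
\end{lem}
\begin{proof}
For $g\ge0$ with $g(0)=0$, put $\Phi_g(x)=x\,\sE g(Z_{x^\gamma})$, $x>0$. By \eqref{eq:key} and Lemma~\ref{lem:zeta},
\be\label{eq:Phi}
\sE g(M_r(A))=y^{-1}\Phi_g(y\mu(A)),\qquad y=r^{1/\gamma},
\ee
and $y$ can be any positive number.

First let $g(m)=m\wedge n$. The second mixed difference of $g(M_r(A))$ is non-positive, by concavity. So the second difference of $\Phi_g$ at any $x>0$ is non-positive for all steps up to $x\delta/p_0$. Subdividing an arbitrary interval into small equal steps shows that $\Phi_g$ is midpoint concave. Being locally bounded, it is concave. Since $Z_s=1$ for small $s$, we have $\Phi_g(x)/x\to1$ as $x\to0$. Hence $\Phi_g(x)\le x$. Letting $n\to\infty$ gives $\sE Z_s\le1$ for all $s$.

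Next let $g(m)=m$. Now $0\le\Phi_g(x)\le x$, and the second mixed difference of $M_r(A)$ is zero. The same argument shows that $\Phi_g$ is affine, so $\sE Z_s$ is constant. It is at least $F(s)$, which tends to $1$ as $s\to0$. Thus $\sE Z_s=1$, and \eqref{eq:Phi} gives the first claim.

Finally let $g(m)=m\wedge1$. The third mixed difference of $g(M_r(A))$ is
\[\one_{\{M_r(C)=0\}}\prod_{i=1}^3\one_{\{M_r(U_i)\ge1\}}\ \ge\ 0.\]
So $\Phi_g'''\ge0$ on $(0,\infty)$. Here $\Phi_g(x)=x(1+kx^\gamma)^{-\beta}$ and $\Phi_g'(x)=(1+kx^\gamma)^{-\beta-1}$. If $\gamma>1$, then $\Phi_g'''(x)\sim-(\beta+1)k\gamma(\gamma-1)x^{\gamma-2}<0$ as $x\to0$. Hence $\gamma\le1$.
\end{proof}

\begin{prop}\label{prop:kpos}
If $k>0$, then $T$ is $\IGW(q,\lambda)$, with $q=1/(1+\gamma)$ and $\lambda=k/(1-q)$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:crit}, $q\in[1/2,1)$. So the function $G_r$ of \eqref{eq:G} is a probability generating function. Fix $r>0$ and let $M'$ have law $\Bin(G_r,\mu)$. For every $A\in\cU$, by \eqref{eq:key} and Lemmas~\ref{lem:zeta} and~\ref{lem:crit},
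\begin{gather*}
\sP(M_r(A)=0)=1-\mu(A)\big(1+kr\mu(A)^\gamma\big)^{-1/\gamma}=G_r(1-\mu(A))=\sP(M'(A)=0),\\
\sE M_r(A)=\mu(A)=\sE M'(A).
\end{gather*}
Let $\xi$ and $\xi'$ be the sets of maximal elements among the atoms of $M_r$ and $M'$, respectively, that lie in $A_*$. The antichain $\xi$ misses $A\in\cU_0$ exactly when $M_r(A\cap A_*)=0$, and likewise for $\xi'$. By Lemma~\ref{lem:anti}, $\xi$ and $\xi'$ have the same law.

By Lemma~\ref{lem:incomp}, the atoms of $M'$ in $A_*$ are a.s.\ simple and pairwise incomparable. So $\xi'$ is the whole restriction of $M'$ to $A_*$. Consequently
\[\sE|\xi|=\sE|\xi'|=\mu(A_*)=\sE M_r(A_*).\]
As $|\xi|\le M_r(A_*)$, equality holds a.s., so $\xi$ is the whole restriction of $M_r$ to $A_*$. Thus $M_r$ and $M'$ have the same law on $A_*$.

Put $p=\mu(A_*)$ and $\zeta=p^{-\gamma}$, and let $\nu$ be the law of $\zeta T$. Apply $\cS_{A_*}$ to the atoms. By \eqref{eq:limbs} and invariance, $M_r(\cS_{A_*}T)$ has law $\Bin(G_r(1-p+p\,\cdot),\nu)$. Condition on survival and use \eqref{eq:thin}. We find that $M_r(\zeta T)$ has law $\Bin(G_{r/\zeta},\nu)$. Equivalently, $M_{r/\zeta}(T)$ has law $\Bin(G_{r/\zeta},\mu)$. Since $r$ is arbitrary, Lemma~\ref{lem:levels} applies.
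\end{proof}

Propositions~\ref{prop:k0}, \ref{prop:kneg} and~\ref{prop:kpos} complete the proof of Theorem~\ref{thm:main}.

\section{Binary trees with planar embedding}\label{sec:plane}
Now let $T$ be a random planted binary tree with a left-right order on each pair of siblings, and let $\bar T\in\Lp$ be the same tree without this order. As in \cite{KZ20}, the maps defining $\preceq$ need not respect the order. So admissible functions depend on $\bar T$ only, and the pruned tree inherits its embedding. Definition~\ref{def:upi} is now read as an identity between laws of planar trees. An embedding is {\it uniform} if the orders at the branch points are given by independent fair coins. The tree $\GW(\lambda)$ is $\IGW(1/2,\lambda)$ with the uniform embedding.

\begin{thm}[{\bf Planar classification}]\label{thm:plane}
A random planted binary planar tree $T$ is universally prune invariant if and only if one of the following holds.
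\begin{itemize}
\item[(I)] $T$ is a single edge of generalized Pareto length.
\item[(II)] $T$ is $\GW(\lambda)$ for some $\lambda>0$.
\item[(III)] $\bar T$ is of type (III) in Theorem~\ref{thm:main} and, for every $t>0$, given $\hgt(T)>t$, the planar tree $R_tT$ has the law of $T$ and is independent of $\bar T_t$.
\end{itemize}
\end{thm}

\begin{proof}
A uniform embedding induces a uniform embedding of the pruned tree. So an invariant tree of Theorem~\ref{thm:main} remains invariant when embedded uniformly. This shows that (II) is invariant, and that (III) is not void.

If $T$ is invariant, so is $\bar T$, and Theorem~\ref{thm:main} applies to it. For self-nested $\bar T$, the proof of (i)$\Leftrightarrow$(ii) in Proposition~\ref{prop:SN} applies to planar $R_tT$ with one change. The set $B$ should run over the family given by Lemma~\ref{lem:sep} for planar trees and order-preserving maps; the proof of that lemma is the same in this setting. This settles type (III) in both directions.

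It remains to show that the embedding of an invariant $T$ is uniform when $\bar T$ is $\IGW(1/2,\lambda)$. Let $\mu$ be the law of $\bar T$. Then $\zeta_A=1/\mu(A)$, and Lemmas~\ref{lem:incomp}--\ref{lem:crit} hold for $\mu$.

\medskip\noindent{\bf Setup.}
Let $\fs$ be a planted binary shape with leaves labelled $1,\dots,j$, and let $\ell\in(0,\infty)^{2j-1}$ be a vector of edge lengths. A tuple $x=(x_1,\dots,x_j)$ of points of $T$ {\it spans} $(\fs,\ell)$ if the union of the paths from the root to the $x_i$ is the tree $(\fs,\ell)$, with $x_i$ at leaf $i$.

Build a random tree $T_{\fs,\ell}$ from $(\fs,\ell)$ by attaching independent trees of law $\mu$ in two kinds of places: trees $\tau_1,\dots,\tau_j$ at the leaves, and {\it side trees} at the points of a Poisson process of rate $\lambda$ on the edges. Let $x^\circ$ be the tuple of leaves of $(\fs,\ell)$. The spine decomposition of the critical binary tree states that, for $j=1$ and $W\ge0$,
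\be\label{eq:spine}
\sE\sum_{x:\,d(\rho,x)=r}W(\bar T,x)=\sE W(T_{\fs,r},x^\circ).
\ee
Induction on $j$, using Mecke's formula \cite{LP18} for the side tree that contains $x_j$, gives the many-to-few formula (see \cite{HR17}):
\be\label{eq:mtf}
\sE\int_{\{x\text{ spans shape }\fs\}}W(\bar T,x)\,dx=\lambda^{j-1}\int\sE W(T_{\fs,\ell},x^\circ)\,d\ell.
\ee
Here $dx$ is the product of the length measures.

Fix a non-empty set $V$ of branch points of $\fs$, and mark one of the two outgoing edges at each of them. For $x$ spanning shape $\fs$, let $\chi(T,x)$ be the product over $V$ of signs, $+1$ if the marked edge is on the left in $T$ and $-1$ otherwise. Let $\bar\chi(\bar T,x)\in[-1,1]$ be its average under a fixed version of the conditional law of the embedding given $\bar T$. For Borel $B\subseteq(\Lp)^j$ define
\[\Theta_\ell(B)=\sE\big[\bar\chi(T_{\fs,\ell},x^\circ);\ (\tau_1,\dots,\tau_j)\in B\big],\qquad f(\ell)=\sE\,\bar\chi(T_{\fs,\ell},x^\circ).\]
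Then $|\Theta_\ell|\le\mu^{\otimes j}$ and $|f|\le1$. We show in three steps that $f=0$ a.e.

\medskip\noindent{\bf Step 1: $f$ is scale invariant.}
Let $A\in\cU$ with $p=\mu(A)>0$, and let $\psi$ be a smooth function of $\ell$ with compact support. Integrate $\psi\chi$ over the tuples of $\cS_AT$ that span shape $\fs$. Up to a null set, these are the tuples of $T$ that span $\fs$ and have all $\Delta_{x_i,T}$ in $A$. Evaluate the expectation by \eqref{eq:mtf}, once directly and once after using invariance. This gives
\be\label{eq:Theta}
\int\psi(\ell)\,\Theta_\ell(A^j)\,d\ell=p\,\zeta_A^{\,j}\int\psi(\zeta_A\ell)f(\ell)\,d\ell=p^j\int\psi(\ell)f(p\ell)\,d\ell.
\ee
Call the last expression $P_\psi(p)$. It is defined and smooth for all $p>0$.

The $(j+1)$-st mixed difference of $A\mapsto\one_{\{\tau_1,\dots,\tau_j\in A\}}$ vanishes, because one of the $j+1$ layers contains none of the $\tau_i$. Hence $P_\psi^{(j+1)}(p_0)=0$. Replacing $\psi$ by $\psi(\cdot/y)$ replaces $P_\psi(p)$ by $y^{j-1}P_\psi(yp)$. So $P_\psi^{(j+1)}$ vanishes everywhere, and $P_\psi$ is a polynomial of degree at most $j$. Since $P_\psi(p)=O(p^j)$ at zero, it is a multiple of $p^j$. Therefore, for each $p>0$,
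\be\label{eq:scale}
f(p\ell)=f(\ell)\quad\text{for a.e. }\ell.
\ee

\medskip\noindent{\bf Step 2: $f$ does not depend on the lengths of the leaf edges.}
By \eqref{eq:Theta} and \eqref{eq:scale}, for a.e.\ $\ell$ we have $\Theta_\ell(A^j)=f(\ell)\mu(A)^j$ simultaneously for all $A=A'\cap A_*$, $A'\in\cU_0$. On $A_*^j$, both $\Theta_\ell$ and $\mu^{\otimes j}$ are carried by tuples of pairwise incomparable trees. By the second part of Lemma~\ref{lem:anti}, the measures $\Theta_\ell$ and $f(\ell)\mu^{\otimes j}$ give the same integral to every integrable symmetric function on $A_*^j$.

Apply this to the function $\sum_iM_r(\tau_i)(A_*)$, whose $i$-th term vanishes unless $\tau_i\in A_*$. Its integral over $A_*^j$ against $\mu^{\otimes j}$ is $j\mu(A_*)^j$. By \eqref{eq:spine} applied to $\tau_i$, the integral of the $i$-th term against $\Theta_\ell$ is $\Theta_{\ell+re_i}(A_*^j)$, where $e_i$ is the unit vector of the $i$-th leaf edge. So for each $r>0$,
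\[\frac1j\sum_{i=1}^jf(\ell+re_i)=f(\ell)\quad\text{for a.e. }\ell.\]

We conclude by the Choquet--Deny argument \cite{CD60}. Let $Y_n$ be a sum of $n$ independent vectors, each uniform on $\{e_1,\dots,e_j\}$. For a.e.\ $\ell$,
\[f(\ell)=\sE f(\ell+rY_n),\qquad f(\ell+re_i)=\sE f\big(\ell+r(e_i+Y_{n-1})\big).\]
The density of the law of $e_i+Y_{n-1}$ with respect to that of $Y_n$ is $j\langle Y_n,e_i\rangle/n$, which tends to $1$ in $L^1$. As $f$ is bounded, $f(\ell+re_i)=f(\ell)$ a.e. By Fubini's theorem, $f$ agrees a.e.\ with a function of the other edge lengths.

\medskip\noindent{\bf Step 3: $f=0$.}
Add to $\fs$ a new leaf edge of length $r$, attached to an edge $e$ at relative position $y\in(0,1)$. Keep $V$ and the marks, and let $f^+(\ell,y,r)$ be the function $f$ of the enlarged shape. For an interval $I\subseteq(0,1)$, let $N$ be the sum of $Z_r(\tau)$ over the side trees $\tau$ of $T_{\fs,\ell}$ attached to the part $I$ of $e$. By Mecke's formula and \eqref{eq:spine},
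\[\lambda\ell_e\int_If^+(\ell,y,r)\,dy=\sE\big[\bar\chi(T_{\fs,\ell},x^\circ)\,N\big].\]
The compound Poisson variable $N$ has mean $\lambda\ell_e|I|$ and variance $\lambda\ell_e|I|\,\sE Z_r^2$, where $\sE Z_r^2=1+\lambda r$. Hence
\[\Big|\frac1{|I|}\int_If^+(\ell,y,r)\,dy-f(\ell)\Big|\le\Big(\frac{1+\lambda r}{\lambda\ell_e|I|}\Big)^{1/2}.\]
Replace $\ell$ by $n\ell$. By Steps 1 and 2, applied to $f$ and $f^+$, the left side is unchanged for a.e.\ $(\ell,r)$. The right side tends to zero as $n\to\infty$. Letting $I$ run over rational intervals, we get $f^+(\ell,y,r)=f(\ell)$ a.e.

So deleting a leaf whose parent is not in $V$ does not change $f$. Choose $v\in V$ with no descendant in $V$, and delete leaves above $v$ until both offspring of $v$ are leaves. Exchanging the lengths of these two leaf edges reverses the sign at $v$ and preserves the other signs, so it turns $f$ into $-f$. By Step 2 it also leaves $f$ unchanged. Thus $f=0$ a.e.

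\medskip\noindent{\bf Step 4: conclusion.}
Let $T^*$ be $\bar T$ with the uniform embedding. We have shown that $f=0$ for all $\fs$ and all $V\ne\emptyset$. By \eqref{eq:mtf}, under the measure $\sP(dT)\,dx$ the labelled planar tree spanned by $x$ is therefore distributed in the same way for $T$ as for $T^*$. This extends to tuples in which some points are ancestors of others: such points lie on the tree spanned by the remaining ones, and can be integrated out.

Fix $b>0$. Let $T^b$ be the part of $T$ within distance $b$ of the root, and let $L$ be its length. For a bounded Borel function $h$ of a planar tree, put
\[J=\int_{(T^b)^j}h(\text{planar tree spanned by }x)\,dx.\]
Writing $L^nJ$ as an integral over $j+n$ points shows that $\sE[L^nJ]$ is the same for $T$ and $T^*$, for all $n$. The variable $L$ has a finite exponential moment, since it is at most $b$ times the size of a Yule population at time $b$. So $u\mapsto\sE[e^{-uL}J]$ is analytic in a half-plane $\mathrm{Re}\,u>-\eps$, and it too is the same for $T$ and $T^*$.

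Multiply by $u^j/j!$ and sum over $j$. We find that the planar tree spanned by a Poisson process of rate $u$ on $T^b$ has the same law for $T$ as for $T^*$. Letting $u\to\infty$ and then $b\to\infty$ shows that $T$ and $T^*$ have the same law.
\end{proof}

The critical Tokunaga tree with parameter $c\ge1$ is a random binary tree whose edge lengths, given the shape, are independent and exponential. Its Tokunaga coefficients are $(c-1)c^{i-1}$, $i\ge1$, and its law is $\GW(\lambda)$ exactly when $c=2$; see \cite{KZ19,KZsurvey}. Theorem~\ref{thm:plane} and Corollary~\ref{cor:IGW} now give the converse of the main theorem of \cite{KZ20}.

\begin{cor}[{\bf Characterization of $\GW(\lambda)$}]\label{cor:plane}
Let $T$ be a random planted binary planar tree that is not a.s.\ a single edge and whose leaf edges a.s.\ have distinct lengths. Then $T$ is universally prune invariant if and only if it is $\GW(\lambda)$ for some $\lambda>0$. In particular, a critical Tokunaga tree is universally prune invariant only for $c=2$.
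\end{cor}

By Examples~\ref{ex:perfect} and~\ref{ex:lags}, the hypothesis on the leaf edges cannot be dropped.

\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:main} shows that a branching tree can be invariant under all prunings for only two reasons. In an IGW tree the subtrees above any level are independent, and a pruning thins them. In a self-nested tree the subtrees are copies of one another, and a pruning amounts to erasure at a stopping time. No invariant measure combines the two mechanisms. The tail of the height tells them apart: it is a power in the first case and exponential in the second.

The classification is complete for planted trees in the two settings used in the literature, namely trees of arbitrary degrees without embedding \cite{KXZ23} and binary planar trees \cite{KZ20}. We have not determined the invariant planar embeddings of $\IGW(q,\lambda)$ for $q>1/2$. The uniform one is invariant, but our uniqueness proof needs finite moments of the offspring distribution in \eqref{eq:mtf}.

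Our arguments use a large supply of pruning functions, and they use the edge lengths in an essential way in Lemma~\ref{lem:incomp}. It would be interesting to know whether a few natural functions, such as height and length, already force the conclusion of Theorem~\ref{thm:main}. It is also natural to ask for the analogous classification for trees without edge lengths, where two independent trees are comparable with positive probability.

\end{document}
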